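\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Qgf}{{\sf Q}}
\newcommand{\Fgf}{{\sf F}}
\newcommand{\tF}{\widetilde{\sf F}}
\newcommand{\Ngf}{{\sf N}}
\newcommand{\Rgf}{{\sf R}}
\newcommand{\Sgf}{{\sf S}}
\newcommand{\Tgf}{{\sf T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\dd}{\mathrm{d}}

\title[The six-vertex model with a weight for clockwise faces]{The six-vertex model on random planar maps with a weight for clockwise faces}
\author{Claude}
\date{Autonomous unpublished manuscript}

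\begin{document}

\begin{abstract}
We study the six-vertex model on random planar maps with a weight $\gamma$ per alternating vertex and a further weight $v$ per clockwise face. Its generating function was known on the line $v=1$, in terms of theta functions, and on the lines $\gamma=0$ and $\gamma=1$. We give a parametric solution for all $\gamma$ and $v$, in which the theta functions are replaced by a series defined by a non-linear recursion. We then show that no solution of the earlier kind exists in general. These three lines and the trivial line $v=0$ are the only curves in the $(\gamma,v)$-plane along which the generating function is differentially algebraic, and at most countably many other points can have this property.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Qgf(t,\gamma,v)=v(\gamma v+\gamma+2)t+\cdots$ count rooted 4-valent planar maps with an Eulerian orientation that agrees with the rooting. Each vertex has weight $t$, each \emph{alternating} vertex (one whose edges read in, out, in, out) has an extra weight $\gamma$, and each face with a clockwise boundary has weight $v$. For $v=1$ this is the six-vertex model on a random lattice. Elvey Price and Zinn-Justin \cite[Theorem 1.1]{EZ} expressed $\Qgf(t,\gamma,1)$ in terms of Jacobi's theta function, correcting and proving a solution of Kostov \cite{Kostov}. We extend their theorem to every $v$.

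The solution involves two parameters $q$ and $p$. Given series $\phi_k\in q^k+q^{k+1}\ZZ[\gamma,p][[q]]$ for $k\ge1$, put
\[
\phi(z)=\sum_{k\ge1}\phi_k(1-z^k)(1-p^kz^{-k}),\qquad \Sgf=\sum_{k\ge1}k(1-p^k)\phi_k .
\]
As a series in $q$, the quotient $\Sgf/\phi(z)$ has constant term $\frac{1-p}{(1-z)(1-p/z)}$, and its other coefficients are Laurent polynomials in $z$. We expand it as in the annulus $|p|<|z|<1$ and write
\[
\frac{\Sgf}{\phi(z)}=\rho_0+\sum_{k\ge1}\rho_k\,(z^k+p^kz^{-k}).
\]

\begin{Theorem}\label{thm:main}
There is a unique sequence $(\phi_k)$ as above such that
\begin{equation}\label{eq:rec}
\phi_k=\frac{\rho_k}{q^k+\gamma+q^{-k}}\qquad(k\ge1).
\end{equation}
Define
\[
\Ngf=\rho_0+(\gamma+2)\sum_{k\ge1}(1+p^k)\phi_k,\qquad
\Tgf=\sum_{k\ge1}k(q^{-k}-q^k)p^k\phi_k^2,
\]
and let $q=t+O(t^2)$ and $p=v+O(t)$ be the unique series in $\ZZ[\gamma,v][[t]]$ satisfying
\begin{equation}\label{eq:tv}
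t=\frac{\Sgf+\Tgf}{\Ngf^2},\qquad tv=\frac{\Tgf}{\Ngf^2}.
\end{equation}
Then
\[
\Qgf(t,\gamma,v)=\frac{1}{t^2\Ngf^3}\,[z^0]\Big(z\phi'(z)\,\phi(z)\,\phi(qz)\Big)-v .
\]
\end{Theorem}

Iterating \eqref{eq:rec} produces the series order by order. For instance,
\[
t=q-\big(3\gamma+4+(3\gamma+2)p\big)q^2+\cdots,\qquad tv=pq-p(4\gamma+6+2\gamma p)q^2+\cdots.
\]
When $v=1$ we have $p=1$ and $\rho_k=1$, and the theorem reduces to that of \cite{EZ}. The recursion also has a closed solution when $\gamma$ is $0$ or $1$.

In general we have no closed formula for $\phi$, and our other two theorems show that there is a real obstruction. A series is \emph{D-algebraic} in $t$ if it satisfies a non-trivial polynomial differential equation in $t$. Anything built from algebraic, hypergeometric or theta functions by finitely many compositions, inversions and integrations is D-algebraic. More generally, a series \emph{satisfies an algebraic PDE} in two variables if its partial derivatives of all orders are algebraically dependent over the rational functions in these variables.

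\begin{Theorem}\label{thm:lines}
\textup{(i)} For fixed $\gamma\in\CC$, the series $\Qgf$ satisfies an algebraic PDE in $(t,v)$ if and only if $\gamma\in\{0,1\}$.

\textup{(ii)} For fixed $v\in\CC$, the series $\Qgf$ satisfies an algebraic PDE in $(t,\gamma)$ if and only if $v\in\{0,1\}$.
\end{Theorem}

\begin{Theorem}\label{thm:points}
There is an absolute constant $C$ with the following property. Let $\gamma,v\in\CC\setminus\{0,1\}$, and suppose that $\Qgf(t,\gamma,v)\in\CC[[t]]$ is D-algebraic. Then $v$ is algebraic, and $\gamma$ is an algebraic integer all of whose conjugates have modulus at most $C$.
\end{Theorem}

So for every transcendental $\gamma$, and for all but finitely many $\gamma$ in any number field, $\Qgf(t,\gamma,v)$ is D-algebraic exactly when $v\in\{0,1\}$. An example is $\gamma=1/2$. We expect that $\Qgf$ is never D-algebraic when $\gamma,v\notin\{0,1\}$, but we have not proved this for the countably many pairs that Theorem~\ref{thm:points} leaves, such as $(\gamma,v)=(2,2)$.

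The model with $v=1$ was introduced in \cite{ZJ,Kostov}, and Bousquet-M\'elou and Elvey Price \cite{BE20} solved its cases $\gamma=0$ and $\gamma=1$. Albenque, Duchi and Schabanel \cite{ADS} recently treated $\gamma=v=1$ bijectively. The closest earlier work is \cite{BE25}, where Bousquet-M\'elou and Elvey Price introduce the weight $v$ and characterise $\Qgf$ by a functional equation. They solve it on the lines $\gamma=0$, $\gamma=1$ and $v=1$, and prove that $\Qgf$ is D-algebraic there. Since $\Qgf=0$ for $v=0$, this gives the ``if'' parts of Theorem~\ref{thm:lines}. For general $v$, their Appendix~A reaches a non-linear equation, which they leave unsolved. Their characterisation is our only combinatorial input. The idea of uniformising it by a difference equation such as \eqref{eq:qdiff} is also theirs, and goes back to Kostov when $v=1$.

For Theorems~\ref{thm:lines} and~\ref{thm:points} we view this difference equation as an area-preserving map, whose Birkhoff normal form determines $\Qgf$. Resonances of the map create poles at roots of unity. That resonances obstruct the regularity of such invariants is a classical theme (see \cite{Mather}). Accumulating poles have been used as a test of solvability in \cite{GE,Rech}, and we combine this test with a recurrence of Hurwitz \cite{Hurwitz}. The values $\gamma=0,1$ are singled out by a computation in the spirit of singularity confinement \cite{GRP}.

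In Section~\ref{sec:funceq} we state the functional equation and construct $\phi$, and in Section~\ref{sec:proof} we prove Theorem~\ref{thm:main}. Section~\ref{sec:fixed} expands the solution around a fixed point of the map. Section~\ref{sec:gamma} proves Theorem~\ref{thm:lines}(i), and Section~\ref{sec:v} proves Theorems~\ref{thm:lines}(ii) and~\ref{thm:points}. Section~\ref{sec:cases} gives the closed forms on the three special lines.

\section{Functional equations for $\Qgf(t,\gamma,v)$}\label{sec:funceq}

Throughout the article we write
\[
a=tv,\qquad s=t(v-1),\qquad \Fgf=t^2(\Qgf+v).
\]

\begin{Proposition}[{\cite[Proposition 1.4]{BE25}}]\label{prop:BE}
There is a unique series $\cM(x)\in t\,\QQ(\gamma,v)((x))[[t]]$ such that
\begin{itemize}
\item[(a)] $[x^{-1}]\cM(x)=a$,
\item[(b)] $(x\cM(x)-s)(1-\gamma x-\cM(x))$ belongs to $\QQ(\gamma,v)[[x,t]]$,
\item[(c)] $\cM(\cM(x))=x$.
\end{itemize}
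Moreover, $\Fgf=[x^{-2}]\cM(x)$.
\end{Proposition}

The series that we construct will have the form $\cM=\frac tx(v+\cdots)\in\frac tx\ZZ[\gamma,v][[x,t/x]]$. Then $\cM$ and $t/\cM$ are power series in $x$ and $t/x$ without constant term, so the composition in (c) is an ordinary substitution.

We first solve \eqref{eq:rec}, in a form that will later allow analytic continuation. Put
\[
r=qp,\qquad b=1+\gamma q+q^2,\qquad W=q(1-z)(1-p/z)=q+r-qz-r/z,
\]
and let $\Lambda=\ZZ[b][[q,r]]$. The substitutions above embed $\Lambda$ in $\ZZ[\gamma,p][[q]]$. We write $\psi_k=q^{1-k}\phi_k/\phi_1$, so that $\psi_1=1$.

\begin{Lemma}\label{lem:phi}
Equations \eqref{eq:rec} have a unique solution. It satisfies $\rho_k\in1+q^k(q-r)\Lambda$ for $k\ge0$ and $\psi_k\in b+q\Lambda$ for $k\ge2$. For every $L$ there is $\varepsilon>0$ such that these series converge, and are bounded uniformly in $k$, for complex $|b|\le L$ and $|q|,|r|\le\varepsilon$.
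\end{Lemma}

\begin{proof}
The expression $q^k+r^k-(qz)^k-(r/z)^k$ is symmetric in $qz$ and $r/z$, whose sum is $q+r-W$ and whose product is $qr$. It vanishes when $W=0$. So it equals $WG_k$, where $G_k\in\ZZ[q,r,W]$ is homogeneous of degree $k-1$. Let
\[
G=\sum_{k\ge1}\psi_kG_k,\qquad g=G|_{W=0}=\sum_{k\ge1}k\psi_k\,(q^{k-1}+q^{k-2}r+\dots+r^{k-1}).
\]
Then $\phi(z)=\phi_1WG/q$ and $\Sgf=(1-p)\phi_1g$. Hence
\[
\frac{\Sgf}{\phi(z)}=\frac{1-p}{(1-z)(1-p/z)}+(q-r)\frac{g/G-1}{W},
\qquad
\rho_k=1+(q-r)[z^k]\frac{g/G-1}{W}.
\]
The polynomial $[z^k]W^j$ is homogeneous of degree $j$ in $q,r$ and divisible by $q^k$. Thus $\rho_k\in1+q^k(q-r)\Lambda$ as soon as all the $\psi_j$ lie in $\Lambda$. Equations \eqref{eq:rec} amount to $\phi_1=q\rho_1/b$ together with
\begin{equation}\label{eq:psi}
\psi_k=\frac{b}{(1-q^{k-1})(1-q^{k+1})+q^{k-1}b}\cdot\frac{\rho_k}{\rho_1}\qquad(k\ge2).
\end{equation}
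Because of the factor $q-r$, the right-hand side is a contraction, both $(q,r)$-adically on $\Lambda$ and $q$-adically on $\ZZ[\gamma,p][[q]]$. This proves the formal statements.

Now let $|b|\le L$, and consider complex sequences with $\sup|\psi_k|\le L+2$. For some $\eta>0$ depending only on $L$, we have $|G-1|\le1/2$ whenever $|q|,|r|,|W|\le\eta$. Cauchy's formula on the circle $|qz|=\eta/2$ gives $\rho_k=1+O(|q|+|r|)$, uniformly in $k$ and $\psi$. The right-hand side of \eqref{eq:psi} is therefore holomorphic in $\psi$ and equal to $b+O(|q|+|r|)$. For small $q,r$ it is a contraction near $(b,b,\dots)$, and its fixed point is holomorphic in $(b,q,r)$.
\end{proof}

With $U=\sum_{k\ge1}k(1-q^{2k})r^{k-1}\psi_k^2$, we have $\phi_k=q^k\psi_k\rho_1/b$ and
\begin{equation}\label{eq:STN}
\begin{gathered}
b\Sgf=(q-r)\rho_1g,\qquad b^2\Tgf=r\rho_1^2U,\\
b\Ngf=b\rho_0+(\gamma+2)\rho_1\sum_{k\ge1}(q^k+r^k)\psi_k .
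\end{gathered}
\end{equation}
So \eqref{eq:tv} gives
\begin{equation}\label{eq:lead}
a=qp\,(1+O(q)),\qquad s=q(p-1)(1+O(q)).
\end{equation}
In particular $t=q(1+O(q))$ and $v=p(1+O(q))$. Hence \eqref{eq:tv} can be inverted, and $\ZZ[\gamma,p][[q]]=\ZZ[\gamma,v][[t]]$.

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Define
\[
x(z)=\frac{\phi(z)}{\Ngf}=x_0+\sum_{k\ge1}x_k(z^k+p^kz^{-k}),\qquad y(z)=x(qz),\qquad \bar y(z)=x(z/q).
\]
Here $x_k=-\phi_k/\Ngf$ and $(\gamma+2)x_0=1-\rho_0/\Ngf$. Since $s=-\Sgf/\Ngf^2$, equations \eqref{eq:rec} say that
\begin{equation}\label{eq:qdiff}
x(qz)+\gamma x(z)+x(z/q)=1+\frac{s}{x(z)}
\end{equation}
holds for each power of $z$. By Lemma~\ref{lem:phi}, $q^{-k}\phi_k=1+O(q^k)$. Hence
\[
y(z)+\frac1\Ngf\,\frac{p}{z-p}\in\ZZ[\gamma,p][z^{\pm1}][[q]],\qquad \bar y(z)=y(p/z).
\]
So \eqref{eq:qdiff} is also an identity between series in $q$ with coefficients rational in $z$.

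Let $\mathcal A=\ZZ[\gamma,p][[qz,1/z]]$, which contains $q$. In $\mathcal A$ we have
\[
x=-qz(1+\cdots),\qquad t/x=-z^{-1}(1+\cdots),\qquad y=-z^{-1}(p+\cdots),\qquad v=p+\cdots,
\]
where the dots lie in the ideal $(qz,1/z)$. It follows that $\mathcal A=\ZZ[\gamma,v][[x,t/x]]$. Therefore $y(z)=\cM(x(z))$ for a unique series $\cM=\frac tx(v+\cdots)$ in $\frac tx\ZZ[\gamma,v][[x,t/x]]$.

\begin{Lemma}
This series $\cM$ satisfies conditions \textup{(a), (b)} and \textup{(c)}.
\end{Lemma}

\begin{proof}
Write $\dot x=z\,\partial x/\partial z$. Since $x/(qz)$ is a unit of $\mathcal A$, the constant term $[z^0]\,x^j\dot x$ is $1$ for $j=-1$ and $0$ for every other integer $j$. Hence
\begin{equation}\label{eq:res}
[x^{-1}]\cM=[z^0]\,y\dot x,\qquad [x^{-2}]\cM=[z^0]\,xy\dot x .
\end{equation}
The first of these is $\sum_kk(q^{-k}-q^k)p^kx_k^2=\Tgf/\Ngf^2=a$, which proves (a).

By \eqref{eq:qdiff},
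\[
(xy-s)(1-\gamma x-y)=x\,(1-\gamma x-y)(1-\gamma x-\bar y).
\]
The right-hand side is invariant under $z\mapsto p/z$. Its $q$-coefficients are Laurent polynomials in $z$, because the factor $(1-z)(1-p/z)$ of $x$ cancels the poles of $y$ and $\bar y$. They are therefore polynomials in $(1-z)(1-p/z)$. The left-hand side lies in $\mathcal A$, so the coefficient of $q^n$ has degree at most $n$. Thus the expression lies in $\ZZ[\gamma,p][[q,W]]$. In this ring $x$ is $W$ times a unit, so the ring equals $\ZZ[\gamma,v][[t,x]]$. This proves (b).

Finally, $z\mapsto p/(qz)$ is a continuous automorphism of $\ZZ[\gamma,p^{\pm1}][[qz,1/z]]$. It fixes $t$ and $v$ and exchanges $x$ and $y$. Applying it to $y=\cM(x)$ gives $x=\cM(y)$, which is (c).
\end{proof}

Theorem~\ref{thm:main} now follows from Proposition~\ref{prop:BE} and the second identity in \eqref{eq:res}.

\section{Expansion around a fixed point}\label{sec:fixed}

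Equation \eqref{eq:qdiff} states that the substitution $z\mapsto qz$ acts on $(x(z),y(z))$ as the map
\[
f(x,y)=\Big(y,\ 1-\gamma y+\frac sy-x\Big).
\]
This map preserves $\dd y\wedge\dd x$, and the exchange $\sigma(x,y)=(y,x)$ satisfies $\sigma f\sigma=f^{-1}$. The point $(x_*,x_*)$ is fixed, with eigenvalues $\lambda^{\pm1}$, when
\begin{equation}\label{eq:fix}
(\gamma+2)x_*=1+s/x_*,\qquad \lambda+\gamma+\lambda^{-1}=-s/x_*^2 .
\end{equation}

\begin{Lemma}\label{lem:lind}
Let $R$ be a ring containing elements that satisfy \eqref{eq:fix}, in which $x_*$, $\lambda$ and all $1-\lambda^j$ $(j\ge1)$ are invertible. Then \eqref{eq:qdiff} has a unique solution with $q\in\lambda+PR[[P]]$ and
\[
x(z)=x_*+u(z),\qquad u(z)=u_0+\sum_{k\ge1}u_k(z^k+P^kz^{-k}),
\]
where $u_k\in R[[P]]$, $u_0(0)=0$ and $u_1=1$.
\end{Lemma}

\begin{proof}
The equation reads
\begin{equation}\label{eq:lind}
(q^k+q^{-k}-\lambda-\lambda^{-1})\,u_k=s\,[z^k]\sum_{n\ge2}\frac{(-u)^n}{x_*^{n+1}}\qquad(k\ge0).
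\end{equation}
View $u$ as a series in $z$ and $P/z$. The coefficient of $P^j$ on the right only involves the coefficients of $u$ at proper divisors of the monomial $z^{k+j}(P/z)^j$. For $k\ne1$ it determines $[P^j]u_k$, after division by
\[
D_k(\lambda)=\lambda^k+\lambda^{-k}-\lambda-\lambda^{-1}=\lambda^{-k}(1-\lambda^{k-1})(1-\lambda^{k+1}).
\]
For $k=1$ it determines $[P^j]q$, after division by $1-\lambda^{-2}$.
\end{proof}

For this solution we define, as in \eqref{eq:res},
\[
a=[z^0]\,y\dot x=\sum_{k\ge1}k(q^{-k}-q^k)P^ku_k^2,\qquad \Fgf=[z^0]\,xy\dot x .
\]
As $a=(\lambda^{-1}-\lambda)P+O(P^2)$, both $q$ and $\Fgf$ are series in $a$ over $R$.

\begin{Lemma}\label{lem:ident}
Suppose that $R$ is a field of characteristic $0$, with a derivation $\partial_s$ such that $\partial_ss=1$ and $\partial_s\gamma=0$. At fixed $s$ we have $\dd y\wedge\dd x=\dd a\wedge\dd z/z$. Moreover,
\begin{equation}\label{eq:ident}
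\partial_a\Fgf=x_0,\qquad \partial_a^2\Fgf=2(a\partial_a+s\partial_s)\log q,
\end{equation}
where $x_0=[z^0]x$.
\end{Lemma}

\begin{proof}
Write $\dd y\wedge\dd x=\Omega\,\dd a\wedge\dd z/z$, so that $\Omega=\dot x\,\partial_ay-\dot y\,\partial_ax$. Both two-forms are invariant under $z\mapsto qz$, so $\Omega$ does not depend on $z$. Integration by parts gives
\[
\partial_a[z^0]\,x^jy\dot x=[z^0]\,x^j\Omega .
\]
The case $j=0$ gives $\Omega=1$, and the case $j=1$ then gives $\partial_a\Fgf=x_0$.

Now let $\dd$ be the differential in $(a,s)$ at fixed $z$, and consider the action $B=[z^0](xy+\gamma x^2/2-x)$, as in Percival's variational principle \cite{Percival}. Multiplying \eqref{eq:qdiff} by $x$ shows that $2B=s-x_0$. Differentiating $B$ and using \eqref{eq:qdiff} gives $\dd B=s\kappa-a\,\dd\log q$, where $\kappa=[z^0]\,\dd x/x$ is a closed form. Thus
\[
\dd x_0=\dd s-2s\kappa+2a\,\dd\log q .
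\]
Applying $\dd$ once more, we find that the coefficient of $\dd a$ in $\kappa$ is $-\partial_s\log q$. Hence $\partial_ax_0=2(a\partial_a+s\partial_s)\log q$.
\end{proof}

We will twice make the following identification. Suppose that the series $x_k$ and $q$ of Section~\ref{sec:proof} are re-expanded in powers of $p$, over a field containing $s$, and that $x_1$ is invertible. Replace $z$ by $z/x_1$ and set $P=x_1^2p$. This changes neither $a$ nor $\Fgf$. At $p=0$, the coefficients of $z^0$ and $z^1$ in \eqref{eq:qdiff} show that $x_*=x_0$ and $\lambda=q$ satisfy \eqref{eq:fix}. If $\lambda$ is not a root of unity, we therefore obtain the solution of Lemma~\ref{lem:lind}.

For the first application, fix $\gamma\in\CC$. By \eqref{eq:lead}, $\CC[[q,p]]=\CC[[s,p]]$, and the identification applies over $\CC((s))$ with $\lambda=-s+O(s^2)$. Solving \eqref{eq:fix} gives
\begin{equation}\label{eq:rat}
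x_*=\frac1{\lambda+\lambda^{-1}+2\gamma+2},\qquad s=-(\lambda+\gamma+\lambda^{-1})\,x_*^2 .
\end{equation}
So Lemma~\ref{lem:lind} already applies over $R=\CC(\lambda)$, and
\begin{equation}\label{eq:birk}
t^2(\Qgf+v)=\sum_{k\ge1}\Fgf_k(\lambda)a^k,\qquad \log\frac q\lambda=\sum_{k\ge1}\beta_k(\lambda)a^k,
\end{equation}
where the $\Fgf_k$ and $\beta_k$ are rational functions. By \eqref{eq:lead}, $\beta_1=-1/s+O(1)$, so $\beta_1\ne0$.

\section{Differential equations for fixed $\gamma$}\label{sec:gamma}

\subsection{Denominators of solutions}
The first lemma is a version of Hurwitz's recurrence \cite{Hurwitz}.

\begin{Lemma}\label{lem:hur}
Let $\mathbb K$ be a field of characteristic $0$ with a derivation $\partial$, and let $F=\sum F_na^n\in\mathbb K[[a]]$. Suppose that the series $\partial^i(a\partial_a)^jF$ are algebraically dependent over $\mathbb K(a)$, where only $i=0$ is allowed if $\partial=0$. Then there are a finitely generated subring $A\subset\mathbb K$ and polynomials $L_i\in\mathbb K[n]$, not all zero, such that for all large $n$
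\[
\sum_iL_i(n)\,\partial^iF_n\in A\big[\partial^iF_j:\ i\ge0,\ j<n\big].
\]
\end{Lemma}

\begin{proof}
Take a relation $\mathcal P(F)=0$ over $\mathbb K[a]$ of least degree. Let $\mathcal P_{ij}$ be the derivative of $\mathcal P$ with respect to the argument $\partial^i(a\partial_a)^jF$. By minimality, the series $\mathcal P_{ij}(F)$ are not all zero. Let $e$ be their least order in $a$, and set $L_i(n)=\sum_jn^j[a^e]\mathcal P_{ij}(F)$. For $n>e$, let $F_{<n}$ be the truncation of $F$. Taylor's formula gives
\[
\sum_iL_i(n)\,\partial^iF_n=-[a^{n+e}]\mathcal P(F_{<n}).\qedhere
\]
\end{proof}

\begin{Lemma}\label{lem:poles}
If $\sum F_n(\lambda)a^n\in\CC(\lambda)[[a]]$ satisfies an algebraic PDE in $(a,\lambda)$, then only finitely many roots of unity are poles of some $F_n$.
\end{Lemma}

\begin{proof}
Apply Lemma~\ref{lem:hur} with $\partial=\partial_\lambda$, and let $L_J(n,\lambda)$ be the non-zero $L_i$ of highest index. Choose $n_0$ so that, for $n>n_0$, the recurrence holds and $L_J(n,\cdot)\ne0$. Discard the finitely many poles of $F_0,\dots,F_{n_0}$, of the generators of $A$ and of the coefficients of the $L_i$.

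Let $\zeta$ be any other pole, and take $n$ minimal such that $F_n$ has a pole at $\zeta$. Then $\sum_iL_i(n)\partial^iF_n$ is regular at $\zeta$, which forces $L_J(n,\zeta)=0$. So $\zeta$ has bounded degree over the field generated by the coefficients of $L_J$. This field is finitely generated over $\QQ$, so only finitely many roots of unity have bounded degree over it.
\end{proof}

\subsection{Periodic orbits}
The next lemma is where the values $\gamma=0$ and $\gamma=1$ are excluded.

\begin{Lemma}\label{lem:periodic}
Let $\gamma\in\CC\setminus\{0,1\}$ and $s\in\CC^*$. For each $m\ge1$, the recurrence
\begin{equation}\label{eq:orbit}
x_{n+1}+\gamma x_n+x_{n-1}=1+s/x_n
\end{equation}
has only finitely many $m$-periodic complex solutions. In particular, $f^m$ does not fix a formal curve pointwise.
\end{Lemma}

\begin{proof}
Otherwise the solutions contain an affine curve. At one of its points at infinity we obtain an $m$-periodic solution in $\CC((\tau))$ in which some $x_n$ has a pole. Let $\nu_n$ be the order of $x_n$ in $\tau$. Multiplying \eqref{eq:orbit} by $x_n'$ and summing over a period gives
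\[
s\sum_n\frac{x_n'}{x_n}=\frac{\dd}{\dd\tau}\sum_n\Big(x_nx_{n+1}+\frac\gamma2x_n^2-x_n\Big).
\]
Taking residues, we find $\sum\nu_n=0$. So there are \emph{zeros}, meaning terms with $\nu_n>0$. They cut the cycle into runs of terms with $\nu_n\le0$.

Consider a run $x_1,\dots,x_j$ that contains a pole. For $0\le n\le j+1$ we have $x_n\equiv e_nx_1$ modulo $\CC[[\tau]]$, where $e_0=0$, $e_1=1$ and $e_{n+1}=-\gamma e_n-e_{n-1}$. Hence $e_{j+1}=0$, and the poles of the run are the terms with $e_n\ne0$. They all have the same order, say $k$.

We claim that there are at least three of them. If $\gamma\ne-1$, then $e_1$, $e_2=-\gamma$ and $e_3=\gamma^2-1$ are non-zero, so the claim holds. If $\gamma=-1$, then $(e_n)=(0,1,1,0,-1,-1,0,\dots)$, and we only need to exclude $j=2$. In that case the sum of \eqref{eq:orbit} for $n=1,2$ gives $x_0+x_3=2+O(\tau)$. This is impossible, as $x_0$ and $x_3$ are zeros.

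By \eqref{eq:orbit}, each zero $x_n$ has a neighbour with a pole of order at least $\nu_n$. Assign the zero to the run of this neighbour. A run with poles of order $k$ contributes at most $-3k$ to $\sum\nu_n$, while the zeros assigned to it contribute at most $2k$. So $\sum\nu_n<0$, a contradiction.
\end{proof}

\subsection{Resonances}
We use the following theorem of Duistermaat and van der Kallen \cite{DvdK}: if $V\in\CC[z^{\pm1}]$ and $[z^0]V^n=0$ for all $n\ge1$, then $V$ lies in $\CC[z]$ or in $\CC[z^{-1}]$.

\begin{Proposition}\label{prop:reson}
Let $\gamma\in\CC\setminus\{0,1\}$. All but finitely many roots of unity of even order are poles of some $\beta_k$.
\end{Proposition}

\begin{proof}
Let $\zeta$ have even order $m\ge6$, and suppose that $s$, $x_*$ and $\beta_1$ are finite and non-zero at $\zeta$. Assume for a contradiction that every $\beta_k$ is regular at $\zeta$. Put $\lambda=\zeta e^\delta$, and work over $\cO=\CC[[\delta]]$ and its fraction field $\CC((\delta))$.

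\emph{Step 1: a normal form over $\cO$.} Choose coordinates $\xi,\eta$ by
\[
x-x_*=\frac{\lambda^{-1/2}\xi+\lambda^{1/2}\eta}{\sqrt{\lambda^{-1}-\lambda}},\qquad
y-x_*=\frac{\lambda^{1/2}\xi+\lambda^{-1/2}\eta}{\sqrt{\lambda^{-1}-\lambda}} .
\]
Then $\dd y\wedge\dd x=\dd\eta\wedge\dd\xi$, and $\sigma$ exchanges $\xi$ and $\eta$. The linear part of $f$ is $\Delta_\lambda$, where $\Delta_c=\mathrm{diag}(c,1/c)$. Write $\cX_K=K_\eta\partial_\xi-K_\xi\partial_\eta$ for the Hamiltonian vector field of $K$. A formal area-preserving map tangent to the identity is the time-one flow of a unique $\cX_K$ with $K$ of order at least $3$. Thus
\[
f=\Delta_{\sqrt\lambda}\circ\exp(\cX_K)\circ\Delta_{\sqrt\lambda},\qquad K\in\cO[[\xi,\eta]].
\]
The relation $\sigma f\sigma=f^{-1}$ says that $K$ is symmetric in $\xi$ and $\eta$.

The flow of $c(\xi^i\eta^j-\xi^j\eta^i)$ commutes with $\sigma$. Conjugating $f$ by it changes $K$ by
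\[
\pm c\,\big(\lambda^{(i-j)/2}-\lambda^{(j-i)/2}\big)(\xi^i\eta^j+\xi^j\eta^i)
\]
and by terms of higher degree. For $i\ne j$, the middle factor is a unit of $\cO$ if $m\nmid i-j$, and is $\delta$ times a unit otherwise. Proceeding by increasing degree, we may therefore assume that $K$ is symmetric and has terms of only two kinds: powers of $I=\xi\eta$, and monomials $\xi^i\eta^j$ with $i-j\in m\ZZ\setminus\{0\}$ whose coefficients are units.

Since $\Delta_{\sqrt\lambda}=\Delta_{\sqrt\zeta}\circ\exp(\frac\delta2\cX_I)$, the Baker--Campbell--Hausdorff formula gives
\[
f=\Delta_\zeta\circ\exp(\cX_H),\qquad H=\delta I+\cdots\in\cO[[\xi,\eta]].
\]
Here $H$ is invariant under $\Delta_\zeta$, and $H\equiv K\circ\Delta_{\sqrt\zeta}$ modulo $\delta$. In particular $H\circ f=H$ and $f^m=\exp(m\cX_H)$.

If $K$ had no term of the second kind, then at $\delta=0$ the map $f^m$ would fix the axis $\eta=0$ pointwise, contrary to Lemma~\ref{lem:periodic}. Let $2d$ be the least degree of such a term, so that $d\ge m/2\ge3$. Set $\xi=\sqrt I\,z$ and $\eta=\sqrt I/z$. As $m$ is even, $H\in\cO[z^{\pm1}][[I]]$. The coefficients of $I,\dots,I^{d-1}$ do not depend on $z$. Modulo $\delta$, the coefficient of $I^d$ is non-constant and invariant under $z\mapsto1/z$.

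\emph{Step 2: comparison with $q$.} Over $\CC((\delta))$, Lemmas~\ref{lem:lind} and~\ref{lem:ident} give a second pair of coordinates $(\xi',\eta')$, namely the quantities $z$ and $a/z$ of Section~\ref{sec:fixed}. They satisfy $\xi'\eta'=a$ and $\dd\eta'\wedge\dd\xi'=\dd\eta\wedge\dd\xi$, and in these coordinates $f=\Delta_{q(a)}$. After a diagonal rescaling, they agree with $(\xi,\eta)$ to first order.

As $H$ is invariant under $f$, we have $H=h(a)$ for some series $h$. Comparing the two expressions for $f^m$ gives
\[
h'(a)=\delta+\sum_{k\ge1}\beta_ka^k .
\]
By our assumption, $h\in\cO[[a]]$.

Let $I(a,z)$ be the solution of $H(I,z)=h(a)$, and put $z'=\sqrt{\xi'/\eta'}$. The forms $I\,\dd z/z=\frac12(\eta\,\dd\xi-\xi\,\dd\eta)$ and $a\,\dd z'/z'$ differ by an exact form. We take residues at fixed $a$. These are invariant under the substitution $z=z'(1+O(\sqrt a))$, so
\begin{equation}\label{eq:area}
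[z^0]\,I(a,z)=a .
\end{equation}
It follows that $H$ and $h(I)$ agree modulo $I^d$. So $H=h(I)+H_1(I,z)$ with $H_1\in I^d\cO[z^{\pm1}][[I]]$. The reduction $V(z)$ of $[I^d]H_1$ modulo $\delta$ is non-constant, and $V(z)=V(1/z)$.

\emph{Step 3: the most singular terms.} By Lagrange inversion, \eqref{eq:area} is equivalent to
\begin{equation}\label{eq:lagr}
\sum_{n\ge1}\frac{(-1)^n}{n!}\Big(\frac1{h'(a)}\,\partial_a\Big)^{n-1}\frac{[z^0]H_1(a,z)^n}{h'(a)}=0 .
\end{equation}
Use $\varepsilon=h'(a)$ as a variable in place of $\delta$. This identifies $\CC((\delta))[[a]]$ with $\CC((\varepsilon))[[a]]$, and $\CC[[\delta,a]]$ with $\CC[[\varepsilon,a]]$. The operator $\partial_a$ becomes $\partial_a+h''\partial_\varepsilon$, where $h''$ has constant term $\beta_1(\zeta)\ne0$.

Give $a^i\varepsilon^j$ the weight $2i+dj$. The operator $\varepsilon^{-1}\partial_\varepsilon$ lowers weights by $2d$, whereas $\varepsilon^{-1}\partial_a$ lowers them by $d+2<2d$. So the $n$th term of \eqref{eq:lagr} equals
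\[
-\frac{(2n-3)!!}{n!}\,\beta_1(\zeta)^{n-1}\big([z^0]V^n\big)\,a^{nd}\varepsilon^{1-2n},
\]
which has weight $d$, plus monomials of weight greater than $d$. The monomials $a^{nd}\varepsilon^{1-2n}$ are distinct, so $[z^0]V^n=0$ for all $n\ge1$. By \cite{DvdK} and the symmetry of $V$, this forces $V$ to be constant, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lines}\textup{(i)}]
Let $\gamma\notin\{0,1\}$. By \eqref{eq:ident} and \eqref{eq:birk},
\[
(k+2)(k+1)\,\Fgf_{k+2}=2\Big(k+\frac{s}{s'(\lambda)}\,\partial_\lambda\Big)\beta_k\qquad(k\ge1).
\]
So every pole of $\beta_k$ at which $s/s'$ is finite and non-zero is a pole of $\Fgf_{k+2}$. By Proposition~\ref{prop:reson} and Lemma~\ref{lem:poles}, $\Fgf$ satisfies no algebraic PDE in $(a,\lambda)$. As $t=a-s$ and $v=a/(a-s)$ are rational in $(a,\lambda)$, the series $\Qgf$ satisfies none in $(t,v)$.
\end{proof}

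\section{Differential equations for fixed $v$}\label{sec:v}

When $v$ is fixed we can no longer expand in $a$ at fixed $s$. Instead we continue $\Fgf$ analytically to a second point above $t=0$, where its Taylor coefficients have large denominators.

\subsection{A second expansion}
Write $\gamma=-\lambda_0-\lambda_0^{-1}$, with $\lambda_0$ an indeterminate for now. Define
\[
\cR_m=\ZZ\big[\lambda_0^{\pm1},\ (1-\lambda_0^j)^{-1}:1\le j<m\big],\qquad \cR=\bigcup_m\cR_m .
\]
The element $\gamma+2=-(1-\lambda_0)^2/\lambda_0$ is a unit of $\cR$. By Hensel's lemma, \eqref{eq:fix} has a unique solution in $\cR[[s]]$ with $x_*=1/(\gamma+2)+O(s)$ and $\lambda=\lambda_0+O(s)$. Lemma~\ref{lem:lind} over $\cR[[s]]$ then produces a series $\tF\in\cR[[a,s]]$. Setting $a=vt$ and $s=(v-1)t$, we write $\tF=\sum c_nt^n$ with $c_n\in\cR[v]$.

\begin{Lemma}\label{lem:denom}
Let $m\ge5$. Then $c_n\in\cR_m[v]$ for $n<m+2$, and
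\[
c_{m+2}-\frac{2v^m(v-1)^2(\gamma+2)^{2m}}{(\lambda_0^{-1}-\lambda_0)^m\,(1-\lambda_0^m)}\in\cR_m[v].
\]
\end{Lemma}

\begin{proof}
Cyclotomic polynomials are monic, so an element of $\cR$ lies in $\cR_m$ if it has no pole at a root of unity of order at least $m$. It therefore suffices to show, for every $m\ge5$ and every $\zeta$ of order $m$, that the listed expressions are regular at $\lambda_0=\zeta$.

The divisors $D_k(\lambda_0)$ with $k=0$ or $2\le k\le m-2$ do not vanish at $\zeta$. By the proof of Lemma~\ref{lem:lind}, the coefficient of $z^i(P/z)^j$ in $u$ is regular for $i,j\le m-2$, and $[P^j]q$ is regular for $j\le m-3$. Modulo $s$ we have $u=z+P/z$, so $q$ is regular modulo $s^2$. Hence the singular terms of $q$ are multiples of $s^2P^{m-2}$. The same holds for $a/P$, since $s$ divides $u_k$ for $k\ge2$. Consequently $P$, as a series in $(a,s)$, is regular modulo $s^2a^{m-1}$.

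The coefficient of $s^2P^{m-2}$ in $q$ comes from the monomial $z^{m-1}(P/z)^{m-2}$ in \eqref{eq:lind}, and it involves $u$ only modulo $s^2$. Its only singular ingredient is
\[
u_{m-1}(0)=\frac{(-1)^{m-1}(\gamma+2)^m}{D_{m-1}(\lambda_0)}\,s+O(s^2),
\]
where $D_{m-1}(\lambda_0)\sim(\lambda_0-\lambda_0^{-1})(1-\lambda_0^m)$ as $\lambda_0\to\zeta$. This enters through the term $n=m-1$ of \eqref{eq:lind}, multiplied by $m-2$ factors $P/z$. So $[s^2P^{m-2}](q+q^{-1})$ has the same polar part as $(m-1)(\gamma+2)^{2m}/D_{m-1}(\lambda_0)$.

Passing from $q+q^{-1}$ to $\log q$ and from $P$ to $a$, we find that the only singular term of total degree at most $m$ in $\log(q/\lambda_0)$ is
\[
\frac{(m-1)(\gamma+2)^{2m}}{(\lambda_0^{-1}-\lambda_0)^m\,(1-\lambda_0^m)}\;s^2a^{m-2}.
\]
The lemma now follows from \eqref{eq:ident} and $\tF=x_*a+O(a^2)$.
\end{proof}

\begin{Lemma}\label{lem:arith}
Let $\lambda_0\ne0$ be an algebraic number that is not a root of unity, and let $v\notin\{0,1\}$ be algebraic. Then $\sum c_nt^n$ is not D-algebraic.
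\end{Lemma}

\begin{proof}
Suppose that it is. By linear algebra, the equation can be taken over $\mathbb K=\QQ(\lambda_0,v)$. Lemma~\ref{lem:hur} gives a non-zero $L\in\mathbb K[n]$ such that $L(n)c_n\in A[c_0,\dots,c_{n-1}]$ for large $n$. Let $\Sigma$ be a finite set of places of $\mathbb K$ containing the archimedean ones. We choose it so that, outside $\Sigma$, the ring $A$ and the coefficients of $L$ are integral and $2$, $v$, $v-1$, $\lambda_0$, $\lambda_0\pm1$ are units.

Let $m$ be a large prime, and let $w\notin\Sigma$ satisfy $|\lambda_0^m-1|_w<1$. Then $\lambda_0$ has order $m$ in the residue field, so the elements of $\cR_m$ are integral at $w$. By Lemma~\ref{lem:denom}, $c_0,\dots,c_{m+1}$ are integral at $w$ and $|c_{m+2}|_w=|\lambda_0^m-1|_w^{-1}$. Thus $|L(m+2)|_w\le|\lambda_0^m-1|_w$. This inequality is trivial at the other places outside $\Sigma$. The product formula gives
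\begin{equation}\label{eq:prod}
\prod_{w\in\Sigma}|\lambda_0^m-1|_w\le\prod_{w\in\Sigma}|L(m+2)|_w\le m^{O(1)}.
\end{equation}

If $|\lambda_0|_w\ne1$, the factor on the left is asymptotic to $\max(1,|\lambda_0|_w)^m$. By Kronecker's theorem, $|\lambda_0|_w>1$ for at least one $w\in\Sigma$.

Now suppose that $|\lambda_0|_w=1$, and let $m\ne m'$ be primes in $[M,2M]$. B\'ezout's identity expresses $\lambda_0-1$ as a combination of $\lambda_0^m-1$ and $\lambda_0^{m'}-1$, whose coefficients are signed sums of at most $2M$ powers of $\lambda_0$. So for large $M$, at most one prime in $[M,2M]$ has $|\lambda_0^m-1|_w<M^{-3}$.

The interval contains more than $|\Sigma|$ primes when $M$ is large. For one of them the left-hand side of \eqref{eq:prod} is exponentially large in $M$, a contradiction.
\end{proof}

\subsection{Analytic continuation}
For a prime $\ell$, let $\CC_\ell$ be the completion of an algebraic closure of $\QQ_\ell$.

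\begin{Lemma}\label{lem:cont}
There is an absolute constant $C>2$ such that the following holds. Let $\gamma,v\in\CC$ with $|\gamma|>C$, or let $\gamma,v\in\CC_\ell$ with $|\gamma|>1$. Assume that $v\notin\{0,1\}$, and take the root $\lambda_0$ with $|\lambda_0|<1$. Then $\tF$ satisfies every polynomial differential equation in $t$ that $\Fgf$ satisfies. For fixed complex $v\notin\{0,1\}$, the same holds for algebraic PDEs in $(t,\gamma)$.
\end{Lemma}

\begin{proof}
Consider the bidisc $|\gamma q|,|\gamma r|\le1$ in the $\ell$-adic case, and $|\gamma q|,|\gamma r|\le3$ in the complex case. There $b$ is bounded and $q,r=O(1/\gamma)$. The series $\psi_k$, $\rho_k$, $g$, $U$ and $b\Ngf$ are analytic on this bidisc, and $\rho_1$, $g$, $U$ are $1+O(1/\gamma)$. In the $\ell$-adic case this holds because elements of $\Lambda$ have integer coefficients. In the complex case it follows from Lemma~\ref{lem:phi} when $C$ is large. By \eqref{eq:STN},
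\begin{equation}\label{eq:as}
a=\frac{r\rho_1^2U}{(b\Ngf)^2},\qquad s=\frac{(r-q)\,b\rho_1g}{(b\Ngf)^2},\qquad x_k=-\frac{q^k\psi_k\rho_1}{b\Ngf}\quad(k\ge1).
\end{equation}
Consider a term of $(b\Ngf)^3[z^0]xy\dot x$ in which the positive exponents of $z$ add up to $n$. It carries a factor $q^nr^n$, and the substitution $z\mapsto qz$ removes at most $q^n$. So the sum converges, and $\Fgf$ is meromorphic on the bidisc.

\emph{The curve on which $v$ is constant.} By Lemma~\ref{lem:phi}, modulo $q\Lambda$ we have
\[
bg\equiv b+b^2\sum_{k\ge2}kr^{k-1},\qquad \rho_1U\equiv1+b^2\sum_{k\ge2}kr^{k-1}.
\]
Hence $bg-\rho_1U\in\gamma q+q\Lambda$. We may therefore write
\[
\frac{bg}{\rho_1U}=1+\gamma qE,
\]
where $E=1+O(1/\gamma)$ is analytic. The functions $X=\gamma qE$ and $Y=\gamma rE$ are then analytic coordinates. They cover $|X|,|Y|\le1$ in the $\ell$-adic case, and $|X|,|Y|<2$ in the complex case if $C$ is large.

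By \eqref{eq:as}, $s/a=(Y-X)(1+X)/Y$. So the relation $s/a=(v-1)/v$ defines the conic
\[
Y=\frac{X(1+X)}{X-c},\qquad c=-1/v\notin\{0,-1\}.
\]
We claim that its points $X=0$ and $X=-1$ lie in one connected piece $\mathcal D$ inside our domain.

In the $\ell$-adic case, let $\mathcal D$ be defined by $|X|,|Y|\le1$. If $|c|>1$, this is the closed unit disc in $X$. Otherwise the identity $X(1+X)=c(1+c)+(X-c)(1+X+c)$ shows that it is the closed annulus $|c(1+c)|\le|X-c|\le1$. On either set, an analytic function that vanishes near a point vanishes identically.

In the complex case, take a semicircle with diameter $[-1,0]$ that lies on the opposite side of the real axis from $c$ (either one if $c$ is real). On it $|X-c|\ge|\operatorname{Im}X|=|X|\,|1+X|$, so $|X|,|Y|\le1$. Let $\mathcal D$ be a small connected neighbourhood of this semicircle.

\emph{The two expansions.} Both $t=a-s$ and $\Fgf$ are meromorphic on $\mathcal D$. At $X=0$ we have $q=0$ and $p=Y/X=v$. There $t$ is a local parameter, and $\Fgf$ expands as $t^2(\Qgf+v)$ by Theorem~\ref{thm:main}.

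At $X=-1$ we have $b=0$ and $r=0$, that is, $q=\lambda_0$ and $p=0$. By \eqref{eq:STN}, $b\Ngf=(\gamma+2)\lambda_0\rho_1\ne0$ at this point. By \eqref{eq:as}, $s/b$, $a/p$ and $x_1$ are units there, and $x_0=1/(\gamma+2)$. So $(a,s)$ are local coordinates on the bidisc, in which $\mathcal D$ is the line $a=vt$, $s=(v-1)t$.

Multiply \eqref{eq:qdiff} by $(b\Ngf)^2x(z)$ and extract a power of $z$. The result is an identity in $\Lambda[1/q]$ whose sums converge $r$-adically, so it remains true for the Taylor expansions at this point. The identification of Section~\ref{sec:fixed} thus applies, and shows that $\Fgf$ expands there as $\tF$.

A differential polynomial in $\Fgf$ with respect to $t$ is meromorphic on $\mathcal D$. If it vanishes near $X=0$, then it vanishes near $X=-1$. In the complex case the construction is also holomorphic in $\gamma$, so the same argument applies on $\mathcal D\times\{|\gamma|>C\}$.
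\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lines}\textup{(ii)}]
Let $v\notin\{0,1\}$. By Lemma~\ref{lem:cont}, an algebraic PDE for $\Qgf$ in $(t,\gamma)$ would give one for $\sum c_nt^n$ in $(t,\lambda_0)$. But by Lemma~\ref{lem:denom}, each root of unity of order $m\ge5$ is a pole of $c_{m+2}$. This contradicts Lemma~\ref{lem:poles}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:points}]
Fix finitely many monomials in $t,\Qgf,\partial_t\Qgf,\dots$. They are linearly dependent at $(\gamma,v)$ exactly when certain minors, which lie in $\ZZ[\gamma,v]$, vanish. So if $\Qgf$ is D-algebraic at a point, then it is D-algebraic at every point of its Zariski closure over $\QQ$. If the point is algebraic, the equation can be taken with algebraic coefficients. We distinguish three cases.

Suppose first that $\gamma$ and $v$ are algebraic. If $\gamma$ is not an algebraic integer, then $|\gamma|>1$ under some embedding of $\overline\QQ$ in a field $\CC_\ell$. If $\gamma$ has a conjugate of modulus greater than $C$, we use the corresponding embedding in $\CC$. In both cases $\tF$ is D-algebraic by Lemma~\ref{lem:cont}, contrary to Lemma~\ref{lem:arith}.

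If $\gamma$ is transcendental, the Zariski closure contains an algebraic point $(\gamma',v')$ with $\gamma'\in\QQ\setminus\ZZ$ and $v'\notin\{0,1\}$. We have just excluded such points.

Finally, if $\gamma$ is algebraic and $v$ is transcendental, then the minors vanish identically in $v$. So $\Qgf$ satisfies a differential equation in $t$ over $\CC(v)$, contrary to Theorem~\ref{thm:lines}(i).
\end{proof}

\section{Particular cases}\label{sec:cases}

\subsection{\texorpdfstring{$v=1$}{v=1}}
Here $p=1$ and $\rho_k=1$, so $\phi_k=1/(q^k+\gamma+q^{-k})$. Write $\gamma=-2\cos2\alpha$ and $D=q\,\dd/\dd q$. As in \cite{EZ}, let $A=\vartheta'(\alpha)/\vartheta(\alpha)$, where
\[
\vartheta(z)=2q^{1/8}\sin z\prod_{n\ge1}(1-q^n)(1-2q^n\cos2z+q^{2n}).
\]
Taking the logarithmic derivative gives $\Ngf=1+2(\gamma+2)\sum\phi_k=A\tan\alpha$. Also $\Sgf=0$ and $\Tgf=D\sum\phi_k$, so
\[
t=\frac{D\Ngf}{2(\gamma+2)\Ngf^2}=-\frac{\cos\alpha}{8\sin^3\alpha}\,D(A^{-1}).
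\]
The first identity in \eqref{eq:ident} reads $\dd\Fgf\wedge\dd s=x_0\,\dd a\wedge\dd s$ in the variables $(q,p)$. On the line $p=1$, where $s=0$, it gives $D\Fgf=x_0\,Dt$, with $(\gamma+2)x_0=1-1/\Ngf$. Hence $\Rgf=t-(\gamma+2)\Fgf$ satisfies
\[
D\Rgf=\frac{Dt}{\Ngf}=-\frac{\cos^2\alpha}{8\sin^4\alpha}\,A^{-1}D^2(A^{-1}).
\]
By \cite[Lemma 5.1]{EZ}, the theta function expressions for $t$ and $\Rgf$ in \cite[Theorem 1.1]{EZ} satisfy the same two formulae. They also vanish at $q=0$, so we recover that theorem.

\subsection{\texorpdfstring{$\gamma=0$ and $\gamma=1$}{gamma=0 and gamma=1}}
Let $n=4$ if $\gamma=0$, and $n=3$ if $\gamma=1$. We claim that, for all $p$,
\[
\phi_k=\frac{q^k-q^{(n-1)k}}{1-(q^np)^k}.
\]
To check this, take $0<|p|<1$ and $q$ small, and put $\mathfrak q=q^np$. The function $Z(z)=\sum_{k\ne0}z^k/(1-\mathfrak q^k)$ extends meromorphically to $\CC^*$. It has simple poles on $\mathfrak q^\ZZ$, and changes by a constant under $z\mapsto\mathfrak qz$.

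With the proposed $\phi_k$, the function $\phi(z)$ equals $Z(q^{n-1}z)-Z(qz)$ up to an additive constant. So it is an elliptic function of order $2$ on $\CC^*/\mathfrak q^\ZZ$, with zeros $1$ and $p$. Since $\phi'(1)=-\Sgf$, the function $\Sgf/\phi(z)$ has the same poles and residues as $Z(z)-Z(q^nz)$. The two therefore differ by a constant, and for $k\ge1$
\[
\rho_k=\frac{1-q^{nk}}{1-\mathfrak q^k}=(q^k+\gamma+q^{-k})\,\phi_k .
\]
This is \eqref{eq:rec}. Thus on each of the three lines solved in \cite{BE25}, Theorem~\ref{thm:main} becomes a closed formula in Lambert series.

\end{document}
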